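\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\by}{{\bf y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bW}{{\bf W}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cc}{\check{C}}
\newcommand{\cs}{C^{*}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\dd}{\mathsf{d}}
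\newcommand{\err}{\mathsf{e}}
\newcommand{\ue}{\underline{\eta}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A sharp functional SLLN for Betti numbers]
{A sharp functional strong law of large numbers for Betti numbers in the tail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Functional strong law of large numbers, Betti number, topological crackle, weak core, relative entropy.}

\begin{abstract}
This paper determines when the Betti numbers in the tail of a probability distribution obey a functional strong law of large numbers. We consider the \v{C}ech complex on the points of an i.i.d.\ sample outside a ball of radius $R_n$, for densities with a regularly varying, subexponential or exponential tail. For an arbitrary sequence $R_n\to\infty$ we give a necessary and sufficient condition for the strong law. If the expected Betti number is non-decreasing in $n$, the condition is that it grows faster than $\log\log n$. At this threshold, the almost sure limit set is described by a relative entropy ball. At the weak core the strong law holds for every intensity, and it extends to radii inside the weak core and to the complex on the whole sample. These results remove the restrictions on the radius, the intensity and the dimension in the theorems of Owada and Wei.
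\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a sample is drawn from a distribution with a sufficiently heavy tail, its outlying points keep forming components and cycles, however large the sample is. These features are arranged in layers around the origin, a phenomenon known as \emph{topological crackle} \cite{ABW}. To describe the layers, let $\X_n=\{X_1,\dots,X_n\}\subset\R^d$, $d\ge2$, be i.i.d.\ points with the density
\begin{equation}\label{e:power}
f(x)=\frac{C}{1+\|x\|^\alpha},\qquad \alpha>d .
\end{equation}
For $k\in\{1,\dots,d-1\}$ and a radius $R_n\to\infty$, the number of $k$-cycles outside the open ball $B(0,R_n)$ is
\begin{equation}\label{e:betti}
\beta_{k,n}(t):=\beta_k\Big(\bigcup_{X\in\X_n\setminus B(0,R_n)}B(X,t/2)\Big),\qquad t\ge0 .
\end{equation}
Two radii govern this process. If $R_n$ is of order $n^{1/(\alpha-d/(k+2))}$, then $\beta_{k,n}(t)$ has a Poisson limit \cite{OA}. The much smaller radius $(Cn)^{1/\alpha}$ is that of the \emph{weak core}, where the local intensity $nf$ is about one. Between the two, almost all cycles are formed by $k+2$ points. At the weak core, clusters of every size contribute. Central limit theorems for these regimes are given in \cite{O18}, and persistence diagrams are studied in \cite{OB}.

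The closest earlier work is that of Owada and Wei \cite{OW}. They proved a functional strong law of large numbers (SLLN) for \eqref{e:betti} on $[0,1]$, for regularly varying densities and for densities $Ce^{-\psi(\|x\|)}$ with $\psi$ regularly varying of index $\tau\in(0,1]$. Their hypotheses are as follows, where $\omega_d$ is the volume of the unit ball.
\begin{itemize}
\item If $nf(R_n)\to0$, the mean of $\beta_{k,n}(t)$ must grow at least like a power of $\log n$. In addition, $(R_n)$ must be regularly varying for the first class of densities, and equal to $\psi^{\leftarrow}(\log n+b\log\log n)$ for the second.
\item If $nf(R_n)\to\lambda>0$, one needs $\lambda<(e\omega_d)^{-1}$, and the case $d=2$, $\tau=1$ is excluded.
\end{itemize}
The case $nf(R_n)\to\infty$ is not covered. For heavy tails, Owada \cite{O16} expected it to behave like the weak core regime.

Our objective is to settle the SLLN for all radii, in a class of densities that contains both of the above. We prove the following.
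\begin{itemize}
\item For any $R_n\to\infty$, the ratio $\beta_{k,n}(t)/\E[\beta_{k,n}(t)]$ tends to one a.s., locally uniformly in $t>0$, \emph{if and only if}
$$
\sum_m\exp\Big\{-\eps\min_{2^m\le n<2^{m+1}}\E[\beta_{k,n}(1)]\Big\}<\infty\quad\text{for every }\eps>0
$$
(Theorem \ref{t:criterion}).
\item If $nf(R_n)\to0$ and the series converges only for large $\eps$, the scaled process has a non-trivial compact set of limit points, which we identify (Theorem \ref{t:sparse}).
\item If $nf(R_n)\to\lambda$, the SLLN holds for every $\lambda\in(0,\infty]$. It is uniform in the radius, and it also covers the whole sample (Theorem \ref{t:core}).
\end{itemize}

Several related results guided this work. The SLLN for the Euler characteristic at the weak core is due to Thomas and Owada \cite{TO}. For Betti numbers in the thermodynamic regime, where the connectivity radius shrinks and the normalization is $n$, it is proved in \cite{YSA,GTT}. Our limit at the weak core has the form found there, namely an integral of a stationary Betti density, except for exponential tails. The $\log\log n$ threshold and the entropy ball have classical counterparts for the tail of the empirical distribution function \cite{Kiefer,Wellner,DM}. For uniform samples in the sparse regime, Hirsch and Owada \cite{HO} obtained large deviations with an entropy rate function. Sakihara and Tsunoda \cite{ST} recently obtained a Strassen-type law of the iterated logarithm in that setting. It concerns Gaussian-scale fluctuations around a polynomially growing mean, whereas the fluctuations in Theorem \ref{t:sparse} are as large as the mean.

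There are three analytic difficulties. First, the expansion over finite clusters in \cite{OW} cannot capture cycles in a giant component. We use instead an average of Betti numbers over large balls, a rotation invariant form of the near additivity in \cite{YSA}. Second, the weak core contains almost all of the sample, and we must show that it carries few cycles. For this we insert the points from the outside inwards and use a radial retraction, in the spirit of \cite{NSW}. Third, the concentration bounds of \cite{BR} used in \cite{OW} have an upper tail exponent that is a fractional power of the mean, which is too weak at the scale $\log\log n$. We discard overcrowded regions and compare the rest with Poisson variables, using a partition into cubes as in \cite{HO}. Subsequential upper and lower bounds are used throughout, as in \cite{Penrose,OW}.

Section \ref{sec:setup} gives the setup and Section \ref{sec:main} the results. The proofs are in Section \ref{sec:proofs}, with the technical lemmas collected in the Appendix. We do not treat tails lighter than exponential, and uniformity in $t$ is always over compact intervals.

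\section{Setup}\label{sec:setup}

Fix $d\ge2$ and $k\in\{1,\dots,d-1\}$, and put $q:=k+2$. Homology is taken over a fixed field.

\begin{definition}
For a finite set $\X\subset\R^d$ and $t\ge0$, the \v{C}ech complex $\cc(\X,t)$ has vertex set $\X$. A subset $\Y$ with $|\Y|\ge2$ is a simplex if the open balls $B(y,t/2)$, $y\in\Y$, have a common point. We write $\beta_k(\X,t)$ for its $k$th Betti number.
\end{definition}

By the nerve theorem, $\beta_k(\X,t)$ is also the $k$th Betti number of the union of these balls. Let $X_1,X_2,\dots$ be i.i.d.\ with density $f$, and set
$$
\X^R:=\X\setminus B(0,R),\qquad \beta_{k,n}(t;R):=\beta_k(\X_n^R,t),\qquad \beta_{k,n}(t):=\beta_{k,n}(t;R_n).
$$
We assume throughout that $f(x)/g(\|x\|)\to1$ as $\|x\|\to\infty$, where $g>0$ is a $C^1$ function on a half-line with $g'<0$. For large $s$, define $w(s)$ by $sg(w(s))=1$, so that $B(0,w(n))$ is a weak core. We also assume the following.
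\begin{itemize}
\item[(A1)] The function $a:=-g/g'$ has a limit $c\in(0,\infty]$ at infinity.
\item[(A2)] The function $v(s):=a(w(s))\,w(s)^{d-1}$ is regularly varying with an index $\gamma\in[0,1)$.
\end{itemize}
We use the convention $1/\infty=0$. If $c<\infty$, then $w(s)\sim c\log s$ and hence $\gamma=0$.

Both classes in \cite{OW} satisfy these assumptions. If $f$ is spherically symmetric and regularly varying of index $-\alpha<-d$, the smooth variation theorem \cite[Theorem 1.8.2]{BGT} provides $g$ with $a(r)\sim r/\alpha$. Then $c=\infty$, $v\sim w^d/\alpha$ and $\gamma=d/\alpha$. If $f(x)=Ce^{-\psi(\|x\|)}$ as in \cite{OW}, take $g=Ce^{-\psi}$. Then (A1) is among the hypotheses there, and $v(s)$ is a regularly varying function of $\log(Cs)$, so $\gamma=0$. Intermediate tails such as $\exp\{-(\log\|x\|)^2\}$ are allowed as well.

Given $R_n\to\infty$, define for large $n$ and $m$
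\begin{gather*}
p_n:=ng(R_n),\qquad \eta(s,p):=p^q\,v(s/p),\\
\eta_n:=\eta(n,p_n\wedge1),\qquad \ue_m:=\min_{2^m\le n<2^{m+1}}\eta_n .
\end{gather*}
If $p_n\le1$, then $\eta_n=n^{k+2}a(R_n)R_n^{d-1}g(R_n)^{k+2}$, which is asymptotically a constant multiple of the scaler in \cite{OW}. If $p_n\ge1$, then $\eta_n=v(n)$.

Finally, let $s_{d-1}$ be the area of the unit sphere, and let $\HH:=\{y\in\R^d:y^{(d)}\ge0\}$, where $y^{(d)}$ is the last coordinate. A \emph{kernel} of order $l$ is a bounded, measurable, symmetric function $\kappa$ on $(\R^d)^l$ that is invariant under rigid motions and vanishes on sets of large diameter. For such $\kappa$, put
$$
\Lambda_l(\kappa):=\frac{s_{d-1}}{(l-\gamma)(l-1)!}\int_{\HH^{l-1}}\kappa(0,\by)\,e^{-c^{-1}\sum_{i=1}^{l-1}y_i^{(d)}}\,d\by .
$$

\section{Functional strong law of large numbers}\label{sec:main}

We treat the sparse regime and the weak core separately, and then combine them. Fix $T\in(0,\infty)$. Bounded functions on $[0,T]$ carry the uniform norm $\|\cdot\|_\infty$.

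\subsection{Sparse case}

For a set $\Y$ of $q$ points, let $\dd(\Y)$ be the diameter of the smallest closed ball containing $\Y$. Let $\bb(\Y)$ be the maximum of the same quantity over the subsets of $k+1$ points. Then $\operatorname{diam}\Y\le\bb(\Y)\le\dd(\Y)$, and
$$
\beta_k(\Y,t)=\one\{\bb(\Y)<t\le\dd(\Y)\}.
$$
On $\Delta:=[0,T)\times[0,\infty)$ define the finite measure $\nu(A):=\Lambda_q(\one\{(\bb,\dd)\in A\})$. For a finite measure $\zeta$ on $\Delta$, let
$$
\Psi\zeta(t):=\zeta\big([0,t)\times[t,\infty)\big),\qquad t\in[0,T],
$$
and put $\mu_0:=\Psi\nu$. The functions $\bb$ and $\dd$ are homogeneous of degree one, so the marginals of $\nu$ have no atoms and $\mu_0$ is continuous. A regular simplex with $q\le d+1$ vertices has $\bb<\dd$, so $\mu_0(t)>0$ for $t>0$.

With $h(x):=x\log x-x+1$ and $h(0)=1$, define for $\xi\in[0,\infty)$
$$
\cK_\xi:=\Big\{\Psi(\phi\nu):\ \phi\ge0,\ \int_\Delta h(\phi)\,d\nu\le\xi\Big\},
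$$
where $\phi\nu$ is the measure with density $\phi$ with respect to $\nu$. Note that $\cK_0=\{\mu_0\}$.

\begin{theorem}\label{t:sparse}
Let $(R_n)$ be any sequence with $p_n\to0$ and $\eta_n\to\infty$, and let
$$
\sigma:=\inf\Big\{\xi>0:\sum_m e^{-\xi\ue_m}<\infty\Big\}\in[0,\infty].
$$
$(i)$ If $\sigma<\infty$, then a.s.\ the sequence $(\beta_{k,n}/\eta_n)$ is relatively compact in the uniform norm on $[0,T]$, and its set of limit points is $\cK_\sigma$.

\noindent$(ii)$ If $\sigma=\infty$, then a.s.\ every function in $\bigcup_{\xi<\infty}\cK_\xi$ is a limit point.

\noindent In particular, $\beta_{k,n}/\eta_n\to\mu_0$ a.s., uniformly on $[0,T]$, if and only if $\sigma=0$.
\end{theorem}

\begin{remark}\label{r:fixed.t}
Fix $t\in(0,T]$. If $\sigma<\infty$, Jensen's inequality shows that the limit points of $\beta_{k,n}(t)/(\eta_n\mu_0(t))$ form the interval $\{x\ge0:\mu_0(t)h(x)\le\sigma\}$. If $\sigma=\infty$, every $x\ge0$ is a limit point. When $\eta_n\sim b\log\log n$ with $b>0$, we have $\sigma=1/b$. The upper limit is then the root $x>1$ of $b\mu_0(t)h(x)=1$, and the lower limit is zero exactly when $b\mu_0(t)\le1$.
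\end{remark}

\subsection{Weak core case}

Let $\cH_u$ be a stationary Poisson process on $\R^d$ with intensity $u$. If $c<\infty$, let $\cH_{\lambda,c}$ be a Poisson process on $\HH$ with intensity $\lambda e^{-y^{(d)}/c}$. Define
\begin{align}
\widehat\beta(u,t)&:=\lim_{\ell\to\infty}\ell^{-d}\,\E\big[\beta_k\big(\cH_u\cap[0,\ell]^d,t\big)\big],\label{e:bulk}\\
\widetilde\beta(\lambda,t)&:=\lim_{\ell\to\infty}\ell^{-(d-1)}\,\E\big[\beta_k\big(\cH_{\lambda,c}\cap([0,\ell]^{d-1}\times\R),t\big)\big].\label{e:surface}
\end{align}
The first limit is the Betti density of \cite{YSA}. The existence of both limits is proved in Lemma \ref{l:window.mean}. For $t,\lambda\in[0,\infty)$, put
$$
\mu(t;\lambda):=\begin{cases}
\displaystyle s_{d-1}\int_0^\lambda\widehat\beta(u,t)\,u^{-\gamma-1}\,du,& c=\infty,\\[8pt]
s_{d-1}\,c^{-1}\,\widetilde\beta(\lambda,t),& c<\infty .
\end{cases}
$$

\begin{theorem}\label{t:core}
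$(i)$ The function $\mu$ is continuous on $[0,\infty)^2$, and for every $K<\infty$,
$$
\sup_{R\ge w(n/K)}\ \sup_{0\le t\le T}\Big|\frac{\beta_{k,n}(t;R)}{v(n)}-\mu\big(t;ng(R)\big)\Big|\to0\quad\text{a.s.}
$$
$(ii)$ The limit $\mu(t;\infty):=\lim_{\lambda\to\infty}\mu(t;\lambda)$ exists locally uniformly in $t>0$, and $0<\mu<\infty$ on $(0,\infty)\times(0,\infty]$. For every $T_0\in(0,T)$ there is a constant $r_1$ such that
\begin{equation}\label{e:all.radii}
\sup_{R\ge r_1}\ \sup_{T_0\le t\le T}\Big|\frac{\beta_{k,n}(t;R)}{v(n)}-\mu\big(t;ng(R)\big)\Big|\to0\quad\text{a.s.\ and in }L^1 .
\end{equation}
$(iii)$ If the distribution of $X_1$ has support $\R^d$, then $\beta_k(\X_n,t)/v(n)\to\mu(t;\infty)$ a.s., locally uniformly in $t>0$.
\end{theorem}

Thus $\beta_{k,n}(t)/v(n)\to\mu(t;\lambda)$ a.s.\ whenever $R_n\to\infty$ and $p_n\to\lambda\in(0,\infty]$.

\begin{remark}
The limits in \cite{OW} are series over finite clusters, while \eqref{e:bulk} and \eqref{e:surface} also account for infinite clusters. There is a further difference when $c<\infty$. The expansion in \cite[Section 2]{OW} runs over the components of $\cc(\X_n,t)$ that lie outside $B(0,R_n)$. It therefore omits the components of $\cc(\X_n^{R_n},t)$ that come within distance $t$ of a sample point inside the ball, and these are not negligible if $c<\infty$ and $\lambda>0$. Theorem \ref{t:core} concerns the Betti number \eqref{e:betti} itself. Our proofs use no result of \cite{OW}.
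\end{remark}

\subsection{Arbitrary radii}

The next theorem assumes neither monotonicity of $(R_n)$ nor convergence of $(p_n)$.

\begin{theorem}\label{t:criterion}
Let $R_n\to\infty$. On each compact interval of $t>0$, the ratio $\E[\beta_{k,n}(t)]/\eta_n$ is bounded away from $0$ and $\infty$ for large $n$. Moreover, the following are equivalent.
\begin{itemize}
\item[(a)] $\sum_m e^{-\eps\ue_m}<\infty$ for every $\eps>0$.
\item[(b)] $\beta_{k,n}(t)/\E[\beta_{k,n}(t)]\to1$ a.s., locally uniformly in $t>0$.
\item[(c)] $\beta_{k,n}(t)/\E[\beta_{k,n}(t)]\to1$ a.s.\ for some $t>0$.
\end{itemize}
\end{theorem}

Condition (a) holds whenever $\eta_n/\log\log n\to\infty$. The converse is true if $\eta_n$ is comparable to a non-decreasing sequence, because the terms of a convergent series with non-increasing terms are $o(1/m)$.

\begin{example}
For the density \eqref{e:power}, take $g(r)=Cr^{-\alpha}$, so that $v(n)=(Cn)^{d/\alpha}/\alpha$. If
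$$
R_n=(\log\log n)^{-b}\,n^{1/(\alpha-d/q)},
$$
then $\eta_n=\alpha^{-1}C^q(\log\log n)^{b(\alpha q-d)}$. The SLLN holds exactly when $b>1/(\alpha q-d)$. At equality, Theorem \ref{t:sparse} applies with $\sigma=\alpha/C^q$. For the whole sample, Theorem \ref{t:core} $(iii)$ and the scaling relation $\widehat\beta(u,t)=t^{-d}\widehat\beta(ut^d,1)$ give
$$
\frac{\beta_k(\X_n,t)}{n^{d/\alpha}}\to\frac{s_{d-1}C^{d/\alpha}}{\alpha}\;t^{-d(1-d/\alpha)}\int_0^\infty\widehat\beta(u,1)\,u^{-1-d/\alpha}\,du\quad\text{a.s.}
$$
\end{example}

\begin{example}
Let $f(x)=Ce^{-\|x\|^\tau/\tau}$ with $\tau\in(0,1]$, so that $v(n)\sim(\tau\log n)^{(d-\tau)/\tau}$. If
$$
R_n=\Big(\tau\log n+\frac{d-\tau}{q}\log\log n-\tau b\log\log\log n\Big)^{1/\tau},
$$
then $\eta_n\sim C^q\tau^{(d-\tau)/\tau}(\log\log n)^{qb}$, and the SLLN holds exactly when $b>1/q$. Now take $d=2$, $\tau=1$ and $R_n=\log(Cn/\lambda)$, a case excluded in \cite{OW}. For every $\lambda>0$ we obtain $\beta_{1,n}(t)/\log n\to2\pi\widetilde\beta(\lambda,t)$ a.s., locally uniformly in $t\ge0$.
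\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The symbol $\cs$ denotes a positive constant that may change from line to line. It does not depend on $n,s,p$, nor on the auxiliary parameters $K,L,\Theta,\delta$. Constants implied by $O(\cdot)$ may depend on these auxiliary parameters.

Since $\log g(r)-\log g(r')=\int_r^{r'}1/a$, assumption (A1) gives
\begin{equation}\label{e:local}
\frac{f(r\theta+y)}{g(r)}\to e^{-\langle\theta,y\rangle/c},\qquad r\to\infty,
\end{equation}
uniformly for $\theta\in S^{d-1}$ and bounded $y$. We often use the local intensity $u=sg(\|x\|)$ as a coordinate:
\begin{equation}\label{e:coordinates}
x=w(s/u)\,\theta,\qquad dx=v(s/u)\,u^{-1}\,du\,d\theta .
\end{equation}
If $s$ and $s/u$ are large, then
\begin{equation}\label{e:potter}
v(s/u)\le2\max(u,u^{-1})\,v(s),\qquad v(s)\ge(\log s)/\cs .
\end{equation}
The first inequality is Potter's bound \cite[Theorem 1.5.6]{BGT}. The second holds because $a$ is eventually bounded below, which also gives $w(s)\ge(\log s)/\cs$.

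Let $\mathsf N$ be a unit rate Poisson counting process independent of $(X_i)$, and put
$$
\PP_s:=\{X_1,\dots,X_{\mathsf N(s)}\},\qquad \Pi(s,p):=\PP_s\setminus B\big(0,w(s/p)\big).
$$
The points $X_i$, marked by their arrival times, form a Poisson process on $\R^d\times(0,\infty)$. For each $\delta\in(0,1)$, the inclusions
\begin{equation}\label{e:depoisson}
\PP_{(1-\delta)n}\subset\X_n\subset\PP_{(1+\delta)n}
\end{equation}
fail with exponentially small probability, so a.s.\ they hold for all large $n$.

Let $\Sigma_l(\X)$ be the number of $l$-point subsets of $\X$ with diameter at most $qT$. Let $S(\X,t)$ be the total number of $k$- and $(k+1)$-simplices in $\cc(\X,t)$. Adding one simplex changes $\beta_k$ by at most one, and only if its dimension is $k$ or $k+1$. Hence, as in \cite{YSA},
\begin{equation}\label{e:lipschitz}
|\beta_k(\X',t')-\beta_k(\X,t)|\le S(\X',t')-S(\X,t),\qquad \X\subset\X',\ t\le t' .
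\end{equation}

We call $F=\sum_{z\in\ZZ^d}F_z$ a \emph{$D$-local statistic} of $\Pi=\Pi(s,p)$ if each $F_z$ is determined by the points of $\Pi\cap B(z,D)$ and their arrival times, and
$$
0\le F_z\le D\,N_z^{q+1},\qquad N_z:=|\Pi\cap B(z,D)| .
$$
For example, suppose that $F$ counts some of the subsets counted by $\Sigma_l(\Pi)$, $l\le q+1$, selected by their positions and arrival times. Assigning each subset to the unit cube containing its lexicographically first point shows that $F$ is $D$-local, with $D$ depending only on $d,k,T$.

We begin with Theorem \ref{t:core}, whose proof needs only moment bounds.

\subsection{Proof of Theorem \ref{t:core}}

\begin{proof}[Proof of Theorem \ref{t:core} $(i)$]
Fix $t\in(0,T]$, $\lambda>0$ and $\Theta>1$. For $L>T$, define
\begin{equation}\label{e:window}
\beta^{(L)}(\X,t):=\frac1{\omega_dL^d}\int_{\R^d}\beta_k\big(\X\cap B(x,L),t\big)\,dx .
\end{equation}
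By Lemma \ref{l:window}, $|\beta_k-\beta^{(L)}|\le dTL^{-1}\Sigma_{k+1}$. Splitting the integral over unit cubes shows that $\beta^{(L)}$ is a local statistic of $\Pi(s,\lambda)$, and so are $\Sigma_{k+1}$ and $S$. By Lemma \ref{l:concentration} $(ii)$ and the Borel--Cantelli lemma, along $s=\Theta^j$ each of these three differs from its mean by $o(v(s))$ a.s. The means are given by Lemmas \ref{l:mean} and \ref{l:window.mean}. Letting $L\to\infty$, we obtain that a.s., along $s=\Theta^j$,
\begin{equation}\label{e:geometric}
\frac{\beta_k(\Pi(s,\lambda),t)}{v(s)}\to\mu(t;\lambda),\qquad
\frac{S(\Pi(s,\lambda),t)}{v(s)}\to\varsigma(t;\lambda):=\sum_{l=k+1}^{k+2}\lambda^{l-\gamma}\Lambda_l(\kappa_{l,t}).
\end{equation}
Here $\kappa_{l,t}$ is the indicator that $l$ points form a simplex at parameter $t$. As $T$ is arbitrary, \eqref{e:geometric} holds for every $t>0$.

The function $\varsigma$ is continuous on $[0,\infty)^2$ and vanishes on the axes. By \eqref{e:lipschitz} and \eqref{e:geometric}, we have $0\le\mu\le\varsigma$ and
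$$
|\mu(t';\lambda')-\mu(t;\lambda)|\le\varsigma(t';\lambda')-\varsigma(t;\lambda),\qquad t\le t',\ \lambda\le\lambda' .
$$
Hence $\mu$ is continuous.

Let $M$ be either $S$ or $S+\beta_k$, and let $\bar M$ be the corresponding limit, $\varsigma$ or $\varsigma+\mu$. By \eqref{e:lipschitz}, $M$ is non-decreasing in the point set and in $t$. If $\Theta^j\le n<\Theta^{j+1}$ and $n$ is large, \eqref{e:depoisson} gives
$$
\Pi(\Theta^{j-1},\Theta^{-2}\lambda)\subset\X_n^{w(n/\lambda)}\subset\Pi(\Theta^{j+2},\Theta^2\lambda).
$$
The ratios $v(\Theta^{j-1})/v(n)$ and $v(\Theta^{j+2})/v(n)$ eventually lie in $[\Theta^{-2},\Theta^2]$. Applying \eqref{e:geometric} and letting $\Theta\downarrow1$ through the rationals, we find that a.s.
$$
M\big(\X_n^{w(n/\lambda)},t\big)/v(n)\to\bar M(t;\lambda)\quad\text{for all rational }t,\lambda>0 .
$$
The left side is non-negative and non-decreasing in both variables. The limit is continuous and vanishes on the axes. Comparison with the values on a fine finite grid shows that the convergence is uniform on $[0,T]\times(0,K]$. Subtracting the two choices of $M$ completes the proof.
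\end{proof}

\begin{proof}[Proof of Theorem \ref{t:core} $(ii)$]
Tile $\R^d$ by cubes of diameter $T_0/8$, which we call \emph{small}, and put $D=\sqrt d+2T$. Choose $r_1\ge2T$ so large that \eqref{e:local} gives
\begin{equation}\label{e:comparable}
1/\cs\le f(y)/g(\|x\|)\le\cs\quad\text{if }\|x\|\ge r_1-\sqrt d,\ \|y-x\|\le2D,
\end{equation}
and that \eqref{e:potter} applies whenever $u\ge1$ and $w(s/u)\ge r_1-\sqrt d$.

Let $K$ be large, let $s=2^j\le n<2s$, and suppose that
\begin{equation}\label{e:dyadic}
\PP_{s/2}\subset\X_n\subset\PP_{4s}.
\end{equation}
Call $z\in\ZZ^d$ \emph{bad} if some small cube contained in $B(z,D)$ has no point of $\PP_{s/2}$. Let $J$ be the set of $z$ for which $z+[0,1)^d$ meets $\{r_1\le\|x\|\le w(2s/K)\}$, and define
$$
Y:=\sum_{z\in J}Y_z,\qquad Y_z:=2\,|\PP_{4s}\cap B(z,D)|^{q}\,\one\{z\text{ is bad}\}.
$$
We claim that
\begin{equation}\label{e:inside}
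\sup_{r_1\le R\le w(n/K)}\ \sup_{T_0\le t\le T}\big|\beta_{k,n}(t;R)-\beta_{k,n}(t;w(n/K))\big|\le Y .
\end{equation}
Start from $\X_n^{w(n/K)}$ and insert the remaining points of $\X_n^R$ in decreasing order of their norms, which are a.s.\ distinct. Consider the insertion of $x\in z+[0,1)^d$. If $z$ is not bad, then every small cube in $B(z,D)\cap\{\|y\|>\|x\|\}$ contains a point that is already present. By Lemma \ref{l:filling} $(i)$, the Betti number does not change. If $z$ is bad, all the insertions in $z+[0,1)^d$ together create at most $Y_z$ simplices of dimension $k$ or $k+1$. So \eqref{e:inside} follows from \eqref{e:lipschitz}.

Let $z\in J$, $x\in z+[0,1)^d$ and $u=sg(\|x\|)$. By \eqref{e:comparable}, $u\ge K/\cs$ and $\P(z\text{ is bad})\le\cs e^{-u/\cs}$. The Cauchy--Schwarz inequality then gives $\E[Y_z^l]\le\cs(1+u)^{6q}e^{-u/\cs}$ for $1\le l\le6$. Integrating over $x$, and using \eqref{e:coordinates} and \eqref{e:potter}, we get
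\begin{equation}\label{e:Y.moments}
\sum_{z\in J}\E[Y_z^l]\le\cs v(s)\int_{K/\cs}^\infty(1+u)^{6q}e^{-u/\cs}\,du,\qquad1\le l\le6 .
\end{equation}
By Lemma \ref{l:concentration} $(i)$, $\P(|Y-\E[Y]|>\eps v(s))=O(v(s)^{-3})=O(j^{-3})$ for each $\eps>0$. Moreover, \eqref{e:dyadic} holds for all large $n$ a.s. Therefore the left side of \eqref{e:inside}, divided by $v(n)$, has a.s.\ an upper limit at most $\eps_K$, where $\eps_K$ is deterministic and tends to $0$ as $K\to\infty$.

Taking $R=w(n/\lambda)$ and using part $(i)$ gives $|\mu(t;\lambda)-\mu(t;K)|\le\eps_K$ for all $\lambda\ge K$ and $t\in[T_0,T]$. Thus $\mu(t;\infty)$ exists as a finite uniform limit. By part $(i)$ again, the upper limit of the left side of \eqref{e:all.radii} is at most $2\eps_K$. This proves the a.s.\ convergence.

On the event \eqref{e:dyadic}, every Betti number in \eqref{e:all.radii} is at most $\Sigma_{k+1}(\Pi(4s,4K))+Y$. The sixth moment of this bound is $O(v(n)^6)$, by \eqref{e:Y.moments} and Lemmas \ref{l:mean} and \ref{l:concentration}. The complementary event has exponentially small probability, and on it the Betti numbers are at most $n^{k+1}$. Hence the left side of \eqref{e:all.radii} is bounded in $L^6$, and it converges in $L^1$.

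It remains to prove positivity. The Betti number is at least the number of components $\Y$ with $q$ points and $\bb(\Y)<t\le\dd(\Y)$. For $t>0$ these configurations contain a non-empty open set. By the Mecke formula, such components have positive density in $\cH_u$ for $u>0$, so $\widehat\beta(u,t)>0$. In $\cH_{\lambda,c}$, count only those whose points have heights between $t$ and $4t$ above the level $c\log(\lambda\vee1)$. Their density per unit area is positive, and it is the same for all $\lambda\ge1$. Thus $\mu>0$ on $(0,\infty)\times(0,\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:core} $(iii)$]
Almost surely, for large $n$, each of the finitely many small cubes meeting $B(0,r_1+2T)$ contains a point of $\X_n$. For $t\in[T_0,T]$, let $U$ be the union of the balls of radius $t/2$ around $\X_n^{r_1}$. The corresponding union for $\X_n$ is then $U\cup B(0,r_1+t/2)$. Lemma \ref{l:filling} $(ii)$ gives $|\beta_k(\X_n,t)-\beta_{k,n}(t;r_1)|\le1$. Now apply \eqref{e:all.radii} with $R=r_1$.
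\end{proof}

\subsection{Proof of Theorem \ref{t:sparse}}

For a finite set $\X$, define a measure on $\Delta$ by
$$
Z(\X)(A):=\#\big\{\Y\subset\X:\ |\Y|=q,\ (\bb(\Y),\dd(\Y))\in A\big\}.
$$
Fix a partition $0=t_0<\dots<t_J=T$, and put $t_{J+1}=\infty$. The rectangles $[t_l,t_{l+1})\times[t_{l'},t_{l'+1})$, for $l<J$ and $l'\le J$, partition $\Delta$. Let $\cA$ consist of those with positive $\nu$-measure. The others correspond to Lebesgue null sets of configurations, so a.s.\ they are never charged. Write $\bZ(\X):=(Z(\X)(A))_{A\in\cA}$, and let $|\cdot|$ be the $\ell^1$ norm on $\R^{\cA}$. Then
\begin{equation}\label{e:Z.monotone}
|\bZ(\X')-\bZ(\X)|\le\Sigma_q(\X')-\Sigma_q(\X),\qquad\X\subset\X' .
\end{equation}
For $x\in[0,\infty)^{\cA}$, let $I(x):=\sum_{A\in\cA}\nu(A)\,h(x_A/\nu(A))$. Let $\bW_\eta$ have independent Poisson coordinates with means $\eta\nu(A)$. By Cram\'er's theorem \cite{DZ}, $\bW_\eta/\eta$ satisfies the large deviation principle as $\eta\to\infty$, with speed $\eta$ and the convex rate function $I$, whose level sets are compact. Finally, put
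$$
\err_\xi(s,p):=e^{-\xi\eta(s,p)}+\eta(s,p)^{-1}(\log s)^{-2}.
$$

\begin{proof}[Proof of Theorem \ref{t:sparse}]
Write $\X_n':=\X_n^{R_n}$ and $\cL:=\{I\le\sigma\}$. We first prove two statements. If $\sigma<\infty$, then
\begin{equation}\label{e:upper}
\dist\big(\bZ(\X_n')/\eta_n,\cL\big)+\Sigma_{q+1}(\X_n')/\eta_n\to0\quad\text{a.s.}
\end{equation}
For any value of $\sigma$, if $I(x)<\sigma$, then
\begin{equation}\label{e:lower}
\liminf_{n\to\infty}\Big(\big|\bZ(\X_n')/\eta_n-x\big|+\Sigma_{q+1}(\X_n')/\eta_n\Big)=0\quad\text{a.s.}
\end{equation}

\emph{Proof of \eqref{e:upper}.} Fix $\eps>0$. Since $I$ has compact level sets, we can choose $\xi$ with
$$
\sigma<\xi<\inf\{I(x):\dist(x,\cL)\ge\eps\}.
$$
Let $\Theta\in(1,2)$. Define $j=j(n)$ and $i=i(n)$ by $\Theta^j\le n<\Theta^{j+1}$ and $\Theta^i\le1/g(R_n)<\Theta^{i+1}$. Almost surely, for large $n$,
$$
\Pi_{ij}^-:=\Pi(\Theta^{j-1},\Theta^{j-i-2})\subset\X_n'\subset\Pi_{ij}^+:=\Pi(\Theta^{j+2},\Theta^{j-i+2}).
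$$
Put $\eta_{ij}:=\eta(\Theta^{j+2},\Theta^{j-i+2})=\Theta^{q(j-i+2)}v(\Theta^i)$. As $n\to\infty$, we have $i\to\infty$ and $j-i\to-\infty$. Regular variation gives, for large $n$,
\begin{equation}\label{e:eta.ij}
\eta_n\le\eta_{ij}\le\Theta^{3q+1}\eta_n,\qquad \eta_{i'j}\ge\Theta\,\eta_{i'+1,j}\ \text{ for all }i'\ge i .
\end{equation}

By Lemma \ref{l:mean}, for large $n$, the local statistic $F_{ij}:=\Sigma_q(\Pi_{ij}^+)-\Sigma_q(\Pi_{ij}^-)$ has mean at most $\cs(\Theta-1)\eta_{ij}$. The same lemma gives $\E[\Sigma_{q+1}(\Pi_{ij}^+)]=o(\eta_{ij})$. If $\Theta$ is close enough to one, Lemma \ref{l:concentration} $(iii)$, Lemma \ref{l:coupling} and the large deviation upper bound show that
\begin{equation}\label{e:good}
F_{ij}\le\eps\eta_{ij},\qquad\Sigma_{q+1}(\Pi_{ij}^+)\le\eps\eta_{ij},\qquad\dist\big(\bZ(\Pi_{ij}^+)/\eta_{ij},\cL\big)\le2\eps,
\end{equation}
except on an event of probability $O(e^{-\xi\eta_{ij}}+\eta_{ij}^{-1}j^{-2})$.

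We sum this bound over the distinct pairs $(i(n),j(n))$ with $n$ large. For fixed $j$, the numbers $\eta_{ij}$ that occur are geometrically spaced, by \eqref{e:eta.ij}. They are all at least $\min\{\eta_n:j(n)=j\}\ge1$. The sum over $i$ is therefore
$$
O\Big(\exp\big\{-\xi\min_{n:\,j(n)=j}\eta_n\big\}+j^{-2}\Big).
$$
Each interval $[\Theta^j,\Theta^{j+1})$ meets at most two dyadic blocks, and each dyadic block meets boundedly many such intervals. As $\xi>\sigma$, the sum over $j$ is finite. Hence \eqref{e:good} holds for all large $n$ a.s., and \eqref{e:Z.monotone} gives $\dist(\bZ(\X_n')/\eta_{ij},\cL)\le3\eps$. Since $\cL$ is bounded, \eqref{e:upper} follows from \eqref{e:eta.ij} on letting $\Theta\downarrow1$ and then $\eps\downarrow0$.

\emph{Proof of \eqref{e:lower}.} Choose $\xi$ with $I(x)<\xi<\sigma$, so that $\sum_me^{-\xi\ue_m}=\infty$. For each integer $l$, there are finitely many $m$ with $\ue_m\in[l,l+1)$. Keep $\lceil e^{\xi l}\rceil$ of them, or all of them if there are fewer. The resulting set $\mathcal M$ satisfies
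\begin{equation}\label{e:thinning}
\sum_{m\in\mathcal M}e^{-\xi\ue_m}=\infty,\qquad\sum_{m\in\mathcal M}e^{-2\xi\ue_m}<\infty .
\end{equation}
The second assertion is immediate. For the first, either only finitely many indices are discarded, or infinitely many values of $l$ contribute at least $e^{-\xi}$ each.

Let $n_m\in[2^m,2^{m+1})$ attain the minimum $\ue_m$. Fix $\eps>0$, take a small $\delta>0$, and define
$$
\Pi_m^\circ:=\big(\PP_{(1-\delta)n_m}\setminus\PP_{\delta n_m}\big)^{R_{n_m}},\qquad\Pi_m^+:=\big(\PP_{(1+\delta)n_m}\big)^{R_{n_m}} .
$$
Almost surely, $\Pi_m^\circ\subset\X_{n_m}'\subset\Pi_m^+$ for large $m$. These two processes have the law of $\Pi(bn_m,bp_{n_m})$ with $b=1-2\delta$ and $b=1+\delta$. Their scales are $\eta_m^\circ:=(1-2\delta)^q\ue_m\ge\ue_m/2$ and $\eta_m^+:=(1+\delta)^q\ue_m$.

By Lemma \ref{l:mean}, the mean of $\Sigma_q(\Pi_m^+)-\Sigma_q(\Pi_m^\circ)$ is at most $\cs\delta\eta_m^+$, and that of $\Sigma_{q+1}(\Pi_m^+)$ is $o(\eta_m^+)$. For small $\delta$, apply Lemma \ref{l:concentration} $(iii)$ with exponent $2\xi$. By \eqref{e:thinning}, a.s.\ both statistics are at most $\eps\eta_m^+$ for all large $m\in\mathcal M$.

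Let $E_m:=\{|\bZ(\Pi_m^\circ)/\eta_m^\circ-x|\le2\eps\}$. Lemma \ref{l:coupling} with exponent $4\xi$ and the large deviation lower bound give, for large $m$,
$$
\P(E_m)\ge e^{-\xi\ue_m}-O\big(e^{-2\xi\ue_m}+m^{-2}\big).
$$
Hence $\sum_{m\in\mathcal M}\P(E_m)=\infty$. Choose an integer $K$ with $2^{K-1}\delta\ge1$, and a residue class modulo $K$ on which this series still diverges. Within that class the time intervals $(\delta n_m,(1-\delta)n_m]$ are disjoint, so the events $E_m$ are independent. By the second Borel--Cantelli lemma, $E_m$ occurs for infinitely many $m\in\mathcal M$. For all but finitely many of these $m$, \eqref{e:Z.monotone} yields
$$
|\bZ(\X_{n_m}')-\eta_m^\circ x|\le3\eps\eta_m^+,\qquad\Sigma_{q+1}(\X_{n_m}')\le\eps\eta_m^+ .
$$
Letting $\delta\downarrow0$ and then $\eps\downarrow0$ proves \eqref{e:lower}.

\emph{Passage to functions.} The set of $x$ for which the lower limit in \eqref{e:lower} vanishes is closed. If $\sigma>0$, convexity shows that $\{I<\sigma\}$ is dense in $\cL$. So a.s.\ the conclusion of \eqref{e:lower} holds for all $x\in\cL$ simultaneously. For $\sigma=0$ this follows from \eqref{e:upper}. We work on the event where these conclusions hold for every partition with equal spacing.

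If $\int h(\phi)\,d\nu\le\xi<\infty$ and $x^\phi:=(\int_A\phi\,d\nu)_{A\in\cA}$, then Lemmas \ref{l:small} and \ref{l:ball} give
\begin{equation}\label{e:to.functions}
\Big\|\frac{\beta_{k,n}}{\eta_n}-\Psi(\phi\nu)\Big\|_\infty\le\Big|\frac{\bZ(\X_n')}{\eta_n}-x^\phi\Big|+\cs\,\frac{\Sigma_{q+1}(\X_n')}{\eta_n}+\varpi_\xi(J),
\end{equation}
where $\varpi_\xi(J)\to0$ as $J\to\infty$.

Suppose that $\sigma<\infty$. Every $x\in\cL$ equals $x^\phi$ for a function $\phi$ that is constant on each rectangle and has $\int h(\phi)\,d\nu=I(x)$. So \eqref{e:upper} and \eqref{e:to.functions} give $\dist(\beta_{k,n}/\eta_n,\cK_\sigma)\to0$. As $\cK_\sigma$ is compact by Lemma \ref{l:ball}, the sequence is relatively compact and its limit points lie in $\cK_\sigma$.

Conversely, for any $\sigma$, let $\int h(\phi)\,d\nu$ be finite and at most $\sigma$. Jensen's inequality gives $x^\phi\in\cL$. By \eqref{e:lower} and \eqref{e:to.functions}, with $J\to\infty$, the function $\Psi(\phi\nu)$ is a limit point.
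\end{proof}

\subsection{Proof of Theorem \ref{t:criterion}}

\begin{proof}
Fix $0<T_0<T$, with $T_0\le t\le T$ if a value of $t$ is given in (c). We first consider the mean. For a kernel of order $l$, the expected sum over $\X_n^{R_n}$ is $n(n-1)\cdots(n-l+1)/n^l$ times that over $\Pi(n,p_n)$. If $p_n\to0$, Lemmas \ref{l:mean} and \ref{l:small} therefore give
\begin{equation}\label{e:sparse.mean}
\E[\beta_{k,n}(t)]/\eta_n\to\mu_0(t)\quad\text{uniformly on }[0,T].
\end{equation}
The uniformity holds because $\beta_k(\Y,t)=\one\{\bb<t\}-\one\{\dd<t\}$ is a difference of monotone kernels with continuous limits. If $p_n\to\lambda\in(0,\infty]$, then \eqref{e:all.radii} gives
$$
\E[\beta_{k,n}(t)]/\eta_n\to(\lambda\wedge1)^{\gamma-q}\mu(t;\lambda)\quad\text{uniformly on }[T_0,T].
$$
Both statements also hold along subsequences, and the limits are positive and continuous on $[T_0,T]$. This proves the first assertion.

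We next reduce the equivalence to the case $p_n\to0$. By Theorem \ref{t:core} $(ii)$, for each $\delta>0$,
$$
\Xi_n(\delta):=\sup_{r_1\le R\le w(n/\delta)}\ \sup_{T_0\le t\le T}\Big|\frac{\beta_{k,n}(t;R)}{\E[\beta_{k,n}(t;R)]}-1\Big|\to0\quad\text{a.s.}
$$
Choose increasing integers $n_l$ with $\P(\sup_{n\ge n_l}\Xi_n(1/l)>1/l)\le2^{-l}$. For $n_l\le n<n_{l+1}$, put $\delta_n:=\max\{1/l,(\log n)^{-1/(2q)}\}$. Then $\delta_n\to0$ and $\Xi_n(\delta_n)\to0$ a.s.

Replace $R_n$ by $\max\{R_n,w(n/\delta_n)\}$. Along the indices that are changed, the ratio in (b) tends to one uniformly on $[T_0,T]$, both before and after the replacement. At these indices \eqref{e:potter} also gives $\eta_n\ge\sqrt{\log n}/\cs$, both before and after. So the replacement affects neither (a) nor convergence on any subset of $[T_0,T]$. We may thus assume that $p_n\to0$.

If (a) holds, then $\eta_n\to\infty$ and $\sigma=0$, and (b) follows from Theorem \ref{t:sparse} and \eqref{e:sparse.mean}. Clearly (b) implies (c).

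Assume (c), and suppose that $\eta_n$ is bounded along a subsequence. Put $D=\sqrt d+qT$. We have $\beta_{k,n}(t)=0$ if $\X_n\subset\PP_{2n}$ and no ball $B(z,D)$, $z\in\ZZ^d$, contains $q$ points of $\Pi(2n,2p_n)$. The latter conditions are decreasing events, which are positively correlated by the Harris inequality \cite[Theorem 20.4]{LP}. Using \eqref{e:cell.means} below, we get
$$
\P(\beta_{k,n}(t)=0)\ge\prod_z\big(1-(\E[N_z])^q\big)-o(1)\ge e^{-\cs\eta_n}-o(1),
$$
which contradicts (c). Hence $\eta_n\to\infty$. Now Remark \ref{r:fixed.t} and \eqref{e:sparse.mean} force $\sigma=0$, which is (a).
\end{proof}

\section{Appendix}

\subsection{Technical results common to the proofs}

\begin{lemma}\label{l:mean}
For a kernel $\kappa$ of order $l\ge1$, as $s/p\to\infty$,
$$
\E\Big[\sum_{\Y\subset\Pi(s,p),\,|\Y|=l}\kappa(\Y)\Big]=\big(\Lambda_l(\kappa)+o(1)\big)\,p^l\,v(s/p).
$$
\end{lemma}

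\begin{proof}
Apply the Mecke formula, singling out the point of $\Y$ nearest to the origin. The expectation equals
$$
\frac{s^l}{(l-1)!}\int_{\|x\|\ge w(s/p)}f(x)\int\kappa(0,\by)\prod_{i=1}^{l-1}f(x+y_i)\,\one\{\|x+y_i\|>\|x\|\}\,d\by\,dx .
$$
Rotate $x/\|x\|$ to the last coordinate vector. By \eqref{e:local}, the inner integral divided by $g(\|x\|)^{l-1}$ converges to the integral in $\Lambda_l(\kappa)$, uniformly in the direction of $x$. By \eqref{e:coordinates} and Karamata's theorem,
$$
s^l\int_{\|x\|\ge w(s/p)}g(\|x\|)^l\,dx=s_{d-1}\int_0^pu^{l-1}v(s/u)\,du\sim\frac{s_{d-1}}{l-\gamma}\,p^lv(s/p).\qedhere
$$
\end{proof}

Let $N_z=|\Pi(s,p)\cap B(z,D)|$ with $D$ fixed and $s/p$ large. Since $g$ decreases, $\E[N_z]=O(p)$ uniformly in $z$. The case $l=1$ of Lemma \ref{l:mean} then gives
\begin{equation}\label{e:cell.means}
\sum_z(\E[N_z])^l=O\big(p^lv(s/p)\big),\qquad l\ge1 .
\end{equation}
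The same holds with the cubes of a fixed tiling in place of the balls. We also use that a Poisson variable $N$ with bounded mean satisfies $\E[N^i\one\{N\ge l\}]=O((\E[N])^l)$ for fixed $i$ and $l$.

\begin{lemma}\label{l:concentration}
Fix $D\ge1$.

\noindent$(i)$ Let $Y_z\ge0$ be determined by the points in $B(z,D)$ and their arrival times. If $\sum_z\E[Y_z^l]\le V$ for $l=1,2,6$, then $\E\big[|\sum_z(Y_z-\E[Y_z])|^6\big]=O(V+V^3)$.

\noindent$(ii)$ For fixed $\lambda,\eps>0$ and any $D$-local statistic $F$ of $\Pi(s,\lambda)$, we have $\E[|F-\E[F]|^6]=O(v(s)^3)$ and $\P(|F-\E[F]|>\eps v(s))=O((\log s)^{-3})$.

\noindent$(iii)$ For $\eps,\xi>0$ there is $\delta=\delta(D,\eps,\xi)>0$ with the following property. Let $s$ be large, $p\le1$ and $\eta:=\eta(s,p)\ge1$. Then every $D$-local statistic $F$ of $\Pi(s,p)$ with $\E[F]\le\delta\eta$ satisfies
$$
\P(F>\eps\eta)=O\big(\err_\xi(s,p)\big),
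$$
uniformly in $s$, $p$ and $F$.
\end{lemma}

\begin{proof}
Split $\ZZ^d$ into its $\chi:=\lceil2D\rceil^d$ residue classes modulo $\lceil2D\rceil$. Within a class the balls are disjoint, so the summands are independent. Rosenthal's inequality \cite{Rosenthal} states that independent centered variables satisfy
$$
\E\Big[\Big|\sum U_i\Big|^6\Big]\le\cs\Big\{\sum\E[U_i^6]+\Big(\sum\E[U_i^2]\Big)^3\Big\}.
$$
Applying it in each class gives $(i)$. Part $(ii)$ follows from $(i)$ with $V=O(v(s))$, which is justified by \eqref{e:cell.means}, together with Markov's inequality and \eqref{e:potter}.

For $(iii)$, write $F=F'+F''$, where $F'$ collects the terms with $N_z<3q$. These terms are at most $b:=D(3q)^{q+1}$. For $\vartheta>0$, the part of $F'$ in one class exceeds $\eps\eta/(2\chi)$ with probability at most
$$
\exp\Big\{-\frac{\vartheta\eps\eta}{2\chi}+\frac{e^{\vartheta b}-1}{b}\,\delta\eta\Big\}.
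$$
Take $\vartheta=2\chi(\xi+1)/\eps$ and $\delta=\min\{b/(e^{\vartheta b}-1),\eps/4\}$. Then $\P(F'>\eps\eta/2)\le\chi e^{-\xi\eta}$.

By \eqref{e:cell.means}, part $(i)$ applies to $F''$ with $V=O(V_0)$, where
$$
V_0:=p^{3q}v(s/p)=\eta^3/v(s/p)^2\le\eta .
$$
Since $\E[F'']\le\eps\eta/4$ and $V_0+V_0^3\le2V_0\eta^2$, we obtain
$$
\P(F''>\eps\eta/2)=O(V_0\eta^{-4})=O\big(\eta^{-1}v(s/p)^{-2}\big).
$$
The second bound in \eqref{e:potter} finishes the proof.
\end{proof}

\subsection{Technical lemmas for the proof of Theorem \ref{t:core}}

\begin{lemma}\label{l:window}
Let $\X$ be finite, let $L>t$, and let $f_k$ be the number of $k$-simplices of $\cc(\X,t)$. Then the average \eqref{e:window} satisfies
$$
|\beta_k(\X,t)-\beta^{(L)}(\X,t)|\le dtL^{-1}f_k .
$$
\end{lemma}

\begin{proof}
Let $\mathsf K_x:=\cc(\X\cap B(x,L),t)$. Each simplex of $\cc(\X,t)$ belongs to $\mathsf K_x$ for a set of $x$ with volume between $\omega_d(L-t)^d$ and $\omega_dL^d$.

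Let $\partial$ be a boundary matrix of $\cc(\X,t)$, and let $\partial_x$ be the corresponding matrix of $\mathsf K_x$. Choose a set $\mathcal C$ of simplices indexing a basis of the columns of $\partial$, and a set $\mathcal R$ indexing a basis of its rows. A column indexed by a simplex of $\mathsf K_x$ vanishes in all rows outside $\mathsf K_x$. Hence the columns in $\mathcal C\cap\mathsf K_x$ remain independent in $\partial_x$, and the rows in $\mathcal R\cap\mathsf K_x$ span the rows of $\partial_x$. That is,
$$
|\mathcal C\cap\mathsf K_x|\le\rank\partial_x\le|\mathcal R\cap\mathsf K_x| .
$$
Integrating over $x$ gives
$$
(1-dt/L)\rank\partial\le\frac1{\omega_dL^d}\int\rank\partial_x\,dx\le\rank\partial .
$$
The same bounds hold for the number of $k$-simplices. Now $\beta_k=f_k-(\rank\partial_k+\rank\partial_{k+1})$, and the sum of the two ranks is at most $f_k$. Thus $\beta_k-\beta^{(L)}$ is a difference of two numbers in $[0,dtL^{-1}f_k]$.
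\end{proof}

\begin{lemma}\label{l:window.mean}
The limits \eqref{e:bulk} and \eqref{e:surface} exist. For $\lambda>0$ and $t\le T$,
$$
\lim_{L\to\infty}\lim_{s\to\infty}\E\big[\beta^{(L)}(\Pi(s,\lambda),t)\big]/v(s)=\mu(t;\lambda).
$$
\end{lemma}

\begin{proof}
For a bounded function $\phi\ge0$ on $B(0,L)$, let
$$
G_L(\phi):=\frac{e^{-\int\phi}}{\omega_dL^d}\sum_{l\ge1}\frac1{l!}\int_{B(0,L)^l}\beta_k(\by,t)\prod_{i=1}^l\phi(y_i)\,d\by .
$$
This is the expected Betti number per unit volume for a Poisson process with intensity $\phi$. It is rotation invariant. Since $\beta_k(\by,t)\le\binom l{k+1}$, it is continuous under bounded a.e.\ convergence, and $G_L(\phi)=O(\|\phi\|_\infty^{k+1})$. For $c<\infty$ and $\rho\in\R$, put
$$
\phi_\rho(y):=\lambda e^{-(\rho+y^{(d)})/c}\,\one\{\rho+y^{(d)}\ge0\}.
$$

Apply Lemma \ref{l:window} to the two point sets in \eqref{e:bulk} and \eqref{e:surface}, take expectations, and divide by $\ell^d$ and $\ell^{d-1}$ respectively. The balls that meet the boundary of $[0,\ell]^d$, or of $[0,\ell]^{d-1}\times\R$, contribute $O(1/\ell)$. So the normalized means of $\beta^{(L)}$ tend to $G_L(u)$ and $\int_\R G_L(\phi_\rho)\,d\rho$. The normalized mean numbers of $k$-simplices are at most $\cs u^{k+1}$ and $\cs\lambda^{k+1}$. As $L$ is arbitrary, both limits exist, and
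\begin{equation}\label{e:GL}
\big|\widehat\beta(u,t)-G_L(u)\big|\le\frac{\cs u^{k+1}}L,\qquad\Big|\widetilde\beta(\lambda,t)-\int_\R G_L(\phi_\rho)\,d\rho\Big|\le\frac{\cs\lambda^{k+1}}L .
\end{equation}

Next, $\E[\beta^{(L)}(\Pi(s,\lambda),t)]=\int G_L(\phi_{s,x})\,dx$, where
$$
\phi_{s,x}(y):=sf(x+y)\,\one\{\|x+y\|\ge w(s/\lambda)\}.
$$
Use the coordinates \eqref{e:coordinates}. By \eqref{e:local}, the integrand vanishes unless $u=O(\lambda)$, and $\|\phi_{s,x}\|_\infty=O(u)$. For fixed $u\ne\lambda$, as $s\to\infty$,
$$
w(s/u)-w(s/\lambda)=\int_u^\lambda a\big(w(s/u')\big)\,\frac{du'}{u'}\to c\log(\lambda/u)\in[-\infty,\infty].
$$
Therefore, for a.e.\ $y$,
$$
\phi_{s,x}(y)\to u\,e^{-\langle\theta,y\rangle/c}\,\one\{\langle\theta,y\rangle+c\log(\lambda/u)\ge0\}.
$$
Also $v(s/u)/v(s)\to u^{-\gamma}$. By \eqref{e:potter}, the integrand divided by $v(s)$ is $O(u^{k-1})$ on a bounded range of $u$, so dominated convergence applies. If $c=\infty$, the limit is $s_{d-1}\int_0^\lambda G_L(u)u^{-\gamma-1}\,du$. If $c<\infty$, then $\gamma=0$, and the substitution $\rho=c\log(\lambda/u)$ gives the limit $s_{d-1}c^{-1}\int_\R G_L(\phi_\rho)\,d\rho$. Now let $L\to\infty$ and use \eqref{e:GL}.
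\end{proof}

Recall that small cubes have diameter $T_0/8$.

\begin{lemma}\label{l:filling}
Let $t\in[T_0,T]$, $r=t/2$ and $\rho\ge2T$. Let $\X$ be a finite set outside $B(0,\rho)$, and put $U=\bigcup_{y\in\X}B(y,r)$. Let $B$ be one of the balls below. Suppose that every small cube that lies in $\{\|y\|>\rho\}$ and is within distance $T$ of $B$ contains a point of $\X$.

\noindent$(i)$ If $B=B(x,r)$ with $\|x\|=\rho$, then $\beta_k(U\cup B)=\beta_k(U)$.

\noindent$(ii)$ If $B=B(0,\rho+r)$, then $|\beta_k(U\cup B)-\beta_k(U)|\le1$.
\end{lemma}

\begin{proof}
Put $\rho_*:=\sqrt{\rho^2-r^2}\ge\rho-r/4$ and $E:=B\cap\{\|y\|\ge\rho_*\}$. For $y\in E$, consider a small cube containing $y+\frac{2r}3\,y/\|y\|$. Its diameter is at most $r/4$. So its points have norm greater than $\rho$, and they lie within $11r/12$ of $y$. This cube contains a point of $\X$, and hence $E\subset U$.

Now push every point $y$ with $0<\|y\|<\rho_*$ radially outwards until its norm is $\rho_*$, leaving points of larger norm fixed. This deformation preserves each ball $B(x',r)$ with $\|x'\|\ge\rho$. Indeed, if $y$ lies in that ball and $\theta=y/\|y\|$, then $\langle\theta,x'\rangle>0$ and $\|x'\|^2-\langle\theta,x'\rangle^2<r^2$. Thus $\langle\theta,x'\rangle>\rho_*$, and the distance to $x'$ decreases during the push.

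It follows that $U\cap B$ deformation retracts onto $E$. In case $(i)$, the ball $B$ also retracts onto $E$, so $U\cap B$ is contractible. In case $(ii)$, $E$ is an annulus, so $U\cap B$ is homotopy equivalent to $S^{d-1}$. Both claims follow from the reduced Mayer--Vietoris sequence
$$
\widetilde H_k(U\cap B)\to\widetilde H_k(U)\to\widetilde H_k(U\cup B)\to\widetilde H_{k-1}(U\cap B).\qedhere
$$
\end{proof}

\subsection{Technical lemmas for the proof of Theorem \ref{t:sparse}}

The first lemma is a version of the standard comparison with minimal cycles; see \cite[Lemma 5.2]{OW}.

\begin{lemma}\label{l:small}
For every finite $\X$ and $t\le T$,
$$
|\beta_k(\X,t)-\Psi Z(\X)(t)|\le\binom{q+1}2\,\Sigma_{q+1}(\X).
$$
\end{lemma}

\begin{proof}
We have $\Psi Z(\X)(t)=\sum_{|\Y|=q}\beta_k(\Y,t)$, and only connected $\Y$ contribute. So both quantities are sums over the components of $\cc(\X,t)$, and they agree on components with at most $q$ vertices. In a larger component, $\beta_k$ is at most the number of $k$-simplices. Each $k$-simplex, and each connected set of $q$ vertices, extends there to a connected set of $q+1$ vertices, whose diameter is at most $qT$. Such a set has $\binom{q+1}2$ subsets of size $k+1$, and $q+1\le\binom{q+1}2$ subsets of size $q$.
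\end{proof}

\begin{lemma}\label{l:coupling}
Fix $\eps,\xi>0$. If $s$ is large, $p$ is small and $\eta:=\eta(s,p)\ge1$, then $\bZ(\Pi(s,p))$ and $\bW_\eta$ can be coupled so that
$$
\P\big(|\bZ(\Pi(s,p))-\bW_\eta|>\eps\eta\big)=O\big(\err_\xi(s,p)\big).
$$
\end{lemma}

\begin{proof}
Write $\bZ=\bZ(\Pi(s,p))$, and tile $\R^d$ by cubes $Q$ of side $L$. Let $F_1$ be the number of sets counted by $\Sigma_q$ that are not contained in one cube. Under a uniformly random shift of the tiling, each such set is split with probability at most $dqT/L$. By Lemma \ref{l:mean}, we can fix a shift for which $\E[F_1]\le\cs\eta/L$. Let $F_2$ be the number of $q$-point sets contained in a cube that has more than $q$ points. By \eqref{e:cell.means}, $\E[F_2]=O(p\eta)$.

Let $Z'_A$ be the number of cubes that contain exactly $q$ points, with $(\bb,\dd)\in A$. Then $|\bZ-\bZ'|\le F_1+F_2$. Both $F_1$ and $F_2$ are local statistics, and the constant $D$ for $F_1$ does not depend on $L$. Let $\delta>0$ be arbitrary. Choose $L$ large, and then take $p$ small and $s$ large. Lemmas \ref{l:mean} and \ref{l:concentration} $(iii)$ give
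\begin{equation}\label{e:Z.prime}
\P(|\bZ-\bZ'|>\eps\eta/2)=O(\err_\xi(s,p)),\qquad\sum_A\big|\E[Z_A']-\eta\nu(A)\big|\le\delta\eta .
\end{equation}

Let $\pi_{Q,A}$ be the probability that $Q$ is counted in $Z_A'$, and put $\pi_Q:=\sum_A\pi_{Q,A}$. Then $\pi_Q=O(p^q)$ and $\sum_Q\pi_Q\le\cs\eta$. Independently for each $Q$ with $\pi_Q>0$, take a Poisson number $M_Q$ of items, with mean $-\log(1-\pi_Q)$. Label the items independently, giving label $A$ with probability $\pi_{Q,A}/\pi_Q$.

Counting the labels of only the first item in each non-empty cube gives a copy of $\bZ'$. Counting all items gives a vector $\bW'$ of independent Poisson variables with means $(1+O(p^q))\E[Z_A']$. The distance between the two is $\sum_Q(M_Q-1)_+$. For $\vartheta:=4(\xi+1)/\eps$ and small $p$,
$$
\log\E\big[e^{\vartheta|\bW'-\bZ'|}\big]=O\Big(\sum_Q\pi_Q^2\Big)=O(p^q\eta),
$$
which is at most $\eta$ once $p$ is small enough.

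Finally, by \eqref{e:Z.prime}, thinning or adding independent items turns $\bW'$ into $\bW_\eta$, in such a way that $|\bW_\eta-\bW'|$ is Poisson with mean at most $2\delta\eta$. Choose $\delta$ with $2\delta e^{\vartheta}\le1$. Markov's inequality shows that each of $|\bW'-\bZ'|$ and $|\bW_\eta-\bW'|$ exceeds $\eps\eta/4$ with probability at most $e^{-\xi\eta}$. Gluing the couplings along $\bZ'$ and using \eqref{e:Z.prime} completes the proof.
\end{proof}

\begin{lemma}\label{l:ball}
For $\xi<\infty$, the set $\cK_\xi$ is compact in $C[0,T]$. There are numbers $\varpi_\xi(J)\to0$ with the following property. Take the partition $t_l=lT/J$, a finite measure $\zeta$ on $\Delta$, and $\phi\ge0$ with $\int h(\phi)\,d\nu\le\xi$. Then
$$
\|\Psi\zeta-\Psi(\phi\nu)\|_\infty\le\sum_A\Big|\zeta(A)-\int_A\phi\,d\nu\Big|+\varpi_\xi(J),
$$
where the sum runs over all rectangles of the partition.
\end{lemma}

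\begin{proof}
For $l<J$, let $S_l\subset\Delta$ be the set where at least one coordinate lies in $[t_l,t_{l+1})$. The marginals of $\nu$ have no atoms, so $\max_l\nu(S_l)\to0$ as $J\to\infty$. The inequality $\vartheta x\le h(x)+e^\vartheta$, valid for $x\ge0$ and $\vartheta>0$, gives
$$
\max_l\int_{S_l}\phi\,d\nu\le\varpi_\xi(J):=\inf_{\vartheta>0}\frac{\xi+e^\vartheta\max_l\nu(S_l)}{\vartheta}\to0 .
$$
For $t\in(t_l,t_{l+1}]$, the set $[0,t)\times[t,\infty)$ contains $G_l:=[0,t_l)\times[t_{l+1},\infty)$ and is contained in $G_l\cup S_l$. Both $G_l$ and $G_l\cup S_l$ are unions of rectangles, and the stated inequality follows.

The same estimates show that $\cK_\xi$ is bounded and equicontinuous. The set $\{\phi\ge0:\int h(\phi)\,d\nu\le\xi\}$ is convex, closed and uniformly integrable, hence weakly sequentially compact in $L^1(\nu)$. Weak convergence of $\phi$ implies pointwise convergence of $\Psi(\phi\nu)$, so $\cK_\xi$ is closed. The Arzel\`a--Ascoli theorem gives compactness.
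\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} R.~J. Adler, O.~Bobrowski and S.~Weinberger. Crackle: the homology of noise. \emph{Discrete Comput. Geom.}, 52:680--704, 2014.

\bibitem{BR} S.~Bachmann and M.~Reitzner. Concentration for Poisson $U$-statistics: subgraph counts in random geometric graphs. \emph{Stochastic Process. Appl.}, 128:3327--3352, 2018.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{DM} P.~Deheuvels and D.~M. Mason. Nonstandard functional laws of the iterated logarithm for tail empirical and quantile processes. \emph{Ann. Probab.}, 18:1693--1722, 1990.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\bibitem{GTT} A.~Goel, K.~D. Trinh and K.~Tsunoda. Strong law of large numbers for Betti numbers in the thermodynamic regime. \emph{J. Stat. Phys.}, 174:865--892, 2019.

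\bibitem{HO} C.~Hirsch and T.~Owada. Large deviation principle for geometric and topological functionals and associated point processes. \emph{Ann. Appl. Probab.}, 33, 2023. arXiv:2201.07276.

\bibitem{Kiefer} J.~Kiefer. Iterated logarithm analogues for sample quantiles when $p_n\downarrow0$. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, volume 1, pages 227--244, 1972.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{NSW} P.~Niyogi, S.~Smale and S.~Weinberger. Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete Comput. Geom.}, 39:419--441, 2008.

\bibitem{O16} T.~Owada. Limit theorems for the sum of persistence barcodes. arXiv:1604.04058, 2016.

\bibitem{O18} T.~Owada. Limit theorems for Betti numbers of extreme sample clouds with application to persistence barcodes. \emph{Ann. Appl. Probab.}, 28:2814--2854, 2018.

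\bibitem{OA} T.~Owada and R.~J. Adler. Limit theorems for point processes under geometric constraints (and topological crackle). \emph{Ann. Probab.}, 45:2004--2055, 2017.

\bibitem{OB} T.~Owada and O.~Bobrowski. Convergence of persistence diagrams for topological crackle. \emph{Bernoulli}, 26:2275--2310, 2020.

\bibitem{OW} T.~Owada and Z.~Wei. Functional strong law of large numbers for Betti numbers in the tail. arXiv:2103.05799, 2021.

\bibitem{Penrose} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.

\bibitem{Rosenthal} H.~P. Rosenthal. On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. \emph{Israel J. Math.}, 8:273--303, 1970.

\bibitem{ST} Y.~Sakihara and K.~Tsunoda. Moderate deviations and laws of the iterated logarithm for geometric functionals in the sparse regime. arXiv:2609.14923, 2026.

\bibitem{TO} A.~M. Thomas and T.~Owada. Functional strong laws of large numbers for Euler characteristic processes of extreme sample clouds. \emph{Extremes}, 24:699--724, 2021.

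\bibitem{Wellner} J.~A. Wellner. Limit theorems for the ratio of the empirical distribution function to the true distribution function. \emph{Z. Wahrsch. Verw. Gebiete}, 45:73--88, 1978.

\bibitem{YSA} D.~Yogeshwaran, E.~Subag and R.~J. Adler. Random geometric complexes in the thermodynamic regime. \emph{Probab. Theory Related Fields}, 167:107--142, 2017.

\end{thebibliography}

\end{document}
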